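\documentclass[a4paper]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\real{\mathbb{R}}
\def\eps{\varepsilon}

\begin{document}

\title{A counterexample to the $d$-step conjecture\\ in dimension thirteen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $d$-step conjecture is the case $n=2d$ of the Hirsch conjecture: it asserted that a $d$-polytope with $2d$ facets has diameter at most $d$. Santos showed that it fails for $d=43$, and later work brought this value down to $20$ and then to $19$.

We construct a polytope of dimension $13$ with $26$ facets and diameter at least $14$. It comes from a $9$-dimensional spindle with $22$ facets, obtained by coupling two copies of an explicit polyhedral cone. The proof can be checked by hand.
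\end{abstract}

\section{Introduction}

The \emph{diameter} of a polytope is the diameter of its graph of vertices and edges. A $d$-dimensional polytope with $n$ facets is called \emph{non-Hirsch} if its diameter is larger than $n-d$. Such polytopes have been known to exist since the work of Santos~\cite{Santos}, and this paper is about the following problem:

\begin{quote}
How small can $n-d$ be for a non-Hirsch polytope?
\end{quote}

If the polytope is written as the feasible region $\{x\in\real^n: Ax=b,\ x\ge0\}$ of a linear program, then $n-d$ is the number of independent equations. The example in~\cite{Santos} has $n-d=43$, and the smallest value that we know of in the literature is $19$. Our main result (Corollary~\ref{coro:main}) lowers it to $13$, with a polytope of dimension $13$ that has $26$ facets.

\subsection*{Brief history of small counterexamples}

Let $H(n,d)$ be the largest diameter of a $d$-polytope with $n$ facets. Klee and Walkup~\cite{KW} proved that, for a fixed value of $n-d$, the maximum of $H(n,d)$ occurs at $n=2d$. The problem above therefore asks for the first dimension in which the \emph{$d$-step conjecture} $H(2d,d)\le d$ fails. They verified this inequality for $d\le5$, and Bremner and Schewe~\cite{BS} did so for $d=6$. Klee and Walkup also found an \emph{unbounded} $4$-dimensional polyhedron with $8$ facets and diameter $5$, which will be important for us.

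The known counterexamples to the $d$-step conjecture of small dimension come from $5$-dimensional spindles (see below), or from their polars, the prismatoids. The spindle of Santos has $48$ facets. Matschke, Santos and Weibel~\cite{MSW} found one with $25$ facets, and a large computer search by \'Swirszcz et al.~\cite{Hopper} found one with $24$. Table~\ref{table:records} lists the resulting polytopes.

\begin{table}[htb]
\centering
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{spindle} & \multicolumn{2}{c}{non-Hirsch polytope}\\
 & dim. & facets & dim. & facets\\
\hline
Santos~\cite{Santos} & 5 & 48 & 43 & 86\\
Matschke, Santos, Weibel~\cite{MSW} & 5 & 25 & 20 & 40\\
\'Swirszcz et al.~\cite{Hopper} & 5 & 24 & 19 & 38\\
this paper & 9 & 22 & 13 & 26\\
\end{tabular}
\caption{Counterexamples to the $d$-step conjecture}
\label{table:records}
\end{table}

Criado and Santos~\cite{CS} looked for smaller examples among topological analogues of prismatoids. Their smallest ones, if convex, would have given a counterexample in dimension $9$. These were shown not to be realizable by Pfeifle~\cite{Pfeifle} and by Gouveia, Macchia and Wiebe~\cite{GMW}, and Chen and Wiebe~\cite{CW} have now ruled out the whole collection.

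There has also been progress on the asymptotic side. Davies et al.~\cite{Drums} constructed $5$-spindles whose length is linear in the number of facets, and a recent preprint of OpenAI~\cite{OpenAI} is reported in~\cite{CW} to construct polytopes of superpolynomial diameter. We do not use these results, and we do not improve on their growth rates.

\subsection*{Our counterexample}

Following~\cite{Santos}, a \emph{spindle} is a polytope with two chosen vertices $u$ and $v$, its \emph{apices}, such that each facet contains one of them and not the other. Its \emph{length} is the distance from $u$ to $v$ in the graph. The proof of our main result relies on one theorem from the literature:

\begin{theorem}[{Santos~\cite[Theorem~1.5]{Santos}}]
\label{thm:strong}
The existence of a $d$-dimensional spindle with $n$ facets and length $l$ implies that of an $(n-d)$-dimensional spindle with $2n-2d$ facets and length at least $l+n-2d$.
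\end{theorem}

Since the dimension of the outcome is $n-d$, there is no reason to keep $d$ itself small. Our gain comes from leaving dimension five:

\begin{theorem}
\label{thm:spindle}
There is a $9$-dimensional spindle with $22$ facets and length at least ten.
\end{theorem}

Taking $(d,n)=(9,22)$ and $l\ge10$ in Theorem~\ref{thm:strong} gives:

\begin{corollary}
\label{coro:main}
There is a polytope of dimension $13$ with $26$ facets and diameter at least $14$.
\end{corollary}

The idea behind Theorem~\ref{thm:spindle} is as follows. The spindle has two special facets $y_1^+,y_2^+$ through $u$ and two special facets $y_1^-,y_2^-$ through $v$. Suppose that a path of length nine goes from $u$ to $v$. After five steps it lies in exactly one of $y_1^+$ and $y_2^+$, say in $y_1^+$, and it has been in that facet from the start. A version of the Klee--Walkup polyhedron, placed near $u$, forces the path to enter $y_1^-$ in its first three steps. The path then stays in $y_1^-$ until the end. A second copy of the same configuration is placed near $v$, with the indices $1$ and $2$ interchanged. It forces the path to be in $y_2^+$ during its first six steps, which is a contradiction.

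Section~\ref{sec:ladders} reduces the theorem to a statement on which sets of facets intersect, Section~\ref{sec:spindle} gives the construction, and Section~\ref{sec:proof} carries out the argument just sketched. In Section~\ref{sec:family} we deduce:

\begin{corollary}
\label{coro:family}
If $d\ge m\ge 13$ then $H(d+m,d)\ge m+\lfloor m/13\rfloor$. In particular, the $d$-step conjecture is false for every $d\ge13$.
\end{corollary}

\subsection*{Discussion}

Several ingredients of the construction have precedents.

\begin{enumerate}
\item The obstruction in Lemmas~\ref{lemma:first} and~\ref{lemma:third} is that of Klee and Walkup~\cite{KW}. We arrived at our numbers by modifying the coordinates for their example given by Kim and Santos~\cite{KS}. Todd~\cite{Todd} used the same example to force short paths in a bounded polytope into a prescribed half-space, and Holt and Klee~\cite{HK} combined wedges of its bounded version to obtain polytopes that meet the Hirsch bound.

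\item A cyclic pattern of implications among four classes of facets is also what excludes short paths in~\cite[Section~5]{Santos}. It is formalized in~\cite[Section~2]{MSW} as the \emph{reduced incidence pattern}. There the implications involve only the first and last steps of a path, and each class needs at least two facets. We use three steps at each end, and each class is a single facet.
\end{enumerate}

We do not determine the first dimension in which the $d$-step conjecture fails. By~\cite{BS} and Corollary~\ref{coro:main} it lies between $7$ and $13$, so what remains is:

\begin{question}
For which $d\in\{7,\dots,12\}$ is $H(2d,d)=d$?
\end{question}

\section{A criterion for long spindles}
\label{sec:ladders}

In a spindle with apices $u$ and $v$, call the facets through $u$ \emph{positive} and those through $v$ \emph{negative}. The next definition records the facets seen by a path that trades one positive facet for one negative facet at every step.

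\begin{definition}
\label{defi:ladder}
A \emph{ladder} in a $d$-dimensional spindle is a pair of sequences
\[
I_1\supset I_2\supset\dots\supset I_{d-1},\qquad J_1\subset J_2\subset\dots\subset J_{d-1},
\]
where $I_j$ is a set of $d-j$ positive facets, $J_j$ is a set of $j$ negative facets, and for each $j$ the facets in $I_j\cup J_j$ have a common point.
\end{definition}

The common point is allowed to lie in further facets. Thanks to this, we will not need to check that our coordinates are in general position.

\begin{lemma}
\label{lemma:ladder}
Let $P$ be a spindle of dimension $d\ge2$ with $n$ facets and with no ladder. Then there is a spindle of dimension $d$ with $n$ facets and length at least $d+1$.
\end{lemma}

\begin{proof}
Regard $P$ as a polytope in $\real^d$, and tilt each facet hyperplane slightly, keeping it through the apex that it contains. If the changes are small enough, the new inequalities define a spindle $P'$ with the same apices and with $n$ facets. Moreover, by compactness, a set of facets with empty intersection in $P$ still has empty intersection in $P'$. Hence $P'$ has no ladder.

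We choose the new hyperplanes one at a time. Among the finitely many non-empty intersections of previously chosen hyperplanes, we require each new one to contain none, except possibly the single point that is its own apex. Now let $x$ be a point other than $u$ and $v$, and intersect the hyperplanes through $x$ in the order in which they were chosen. The dimension drops each time, so there are at most $d$ of them. That is, all vertices of $P'$ other than the apices are simple.

Let $u,x_1,\dots,x_{l-1},v$ be a shortest path in $P'$. We have $l\ge2$, because no facet contains both apices. The edge $ux_1$ lies in $d-1$ facets, all positive. The remaining facet through $x_1$ does not contain $u$, so it is negative. In the same way, $x_{l-1}$ lies in exactly $d-1$ negative facets. From $x_j$ to $x_{j+1}$ exactly one facet is replaced by another, so $l\ge d$. If $l=d$, then each of these steps replaces a positive facet by a negative one, and the facets through $x_1,\dots,x_{d-1}$ form a ladder. Therefore $l\ge d+1$.
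\end{proof}

\section{A $9$-spindle without ladders}
\label{sec:spindle}

\subsection{The cone at an apex}

We denote the coordinates of $\real^{11}$ by
\[
a,\ b,\ e,\ f,\ g,\ h,\ w,\qquad y_1,\ y_2,\qquad k_1,\ k_2,
\]
and we treat them as linear functions. Throughout the paper $\delta=1/1000$ and
\[
\begin{aligned}
c_1&=e+f, &\qquad s&=a+b+c_1+c_2,\\
c_2&=g+h+w, &\qquad t&=a+b-c_1-c_2.
\end{aligned}
\]
Let $L\subset\real^{11}$ be the $9$-dimensional subspace defined by
\begin{align}
y_1+y_2&=w+\frac{s}{100}, \label{eq:y}\\
k_1+k_2&=100(y_1+y_2)+2\delta s+t, \label{eq:k}
\end{align}
and let $K$ be the cone of points of $L$ with all eleven coordinates non-negative.

On $L$, the right-hand side of~\eqref{eq:k} equals $100w+2(a+b)+2\delta s$. So both $y_1+y_2$ and $k_1+k_2$ are combinations of the first seven coordinates with all coefficients strictly positive. This has the following consequences:

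\begin{itemize}
\item The function $s$ is positive on $K\setminus\{0\}$.
\item A non-zero point of $K$ has at least three non-zero coordinates: one among the first seven, one of $y_1,y_2$, and one of $k_1,k_2$.
\item For each coordinate there is a point of $K$ at which that coordinate, and no other, vanishes.
\end{itemize}

We need two linear maps $\pi,\iota:L\to\real^4$:
\[
\pi=\begin{pmatrix}
3(b-a)+10(c_1-c_2)\\
(b-a)+3(c_1-c_2)\\
k_2-100y_2-\delta s\\
k_1-100y_1-\delta s
\end{pmatrix},
\qquad\qquad
\iota=\begin{pmatrix}
f-e\\
g-h\\
y_1-s/50\\
y_2-s/50
\end{pmatrix}.
\]
Solving the first two rows of $\pi$, and adding the last two with the help of~\eqref{eq:k}, we get
\begin{equation}
\label{eq:inverse}
b-a=10\pi_2-3\pi_1,\qquad c_1-c_2=\pi_1-3\pi_2,\qquad t=\pi_3+\pi_4.
\end{equation}

Let $\sigma$ be the involution that exchanges $y_1$ with $y_2$ and $k_1$ with $k_2$. We let it act both on points and on sets of coordinates. It preserves $K$ and $s$, and composing $\pi$ or $\iota$ with $\sigma$ exchanges the last two components of that map.

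The following section of $K$ plays a central role:
\[
F=\{\zeta\in K:\ \pi(\zeta)=0,\ s(\zeta)=100\}.
\]

\begin{lemma}
\label{lemma:F}
\begin{enumerate}
\item The map $(s,\iota):\ker\pi\to\real^5$ is an isomorphism. In particular, $\pi$ is surjective.
\item The point $\zeta\in\ker\pi$ with $s(\zeta)=100$ and $\iota(\zeta)=(p,q,m_1,m_2)$ has the following coordinates, where $\tau=m_1+m_2$:
\begin{equation}
\label{eq:F}
\begin{aligned}
e&=\tfrac12(25-p), &\quad g&=\tfrac12(22-\tau+q), &\quad y_i&=2+m_i,\\
f&=\tfrac12(25+p), &\quad h&=\tfrac12(22-\tau-q), &\quad k_i&=100y_i+\tfrac1{10},\\
a&=b=25, &\quad w&=3+\tau=y_1+y_2-1.
\end{aligned}
\end{equation}
\item The coordinates $a,b,k_1,k_2$ are positive on $F$. At most four coordinates vanish at any point of $F$. If four do, then exactly one of them belongs to $\{y_1,y_2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:inverse}, the subspace $\ker\pi$ of $L$ is described by~\eqref{eq:y} together with
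\[
a=b=c_1=c_2=s/4,\qquad k_i=100y_i+\delta s\quad(i=1,2).
\]
(These equations imply~\eqref{eq:k}.) For given values of $s$ and $\iota$ they have a unique solution: we find in turn $a$ and $b$, then $e$ and $f$, then $y_1$ and $y_2$, then $w$, then $g$ and $h$, and finally $k_1$ and $k_2$. This proves part~1, and for $s=100$ the solution is~\eqref{eq:F}.

For part~3, positivity of $a,b,k_1,k_2$ is clear from~\eqref{eq:F}. Since $e+f=25$, $g+h+w=25$ and $y_1+y_2\ge1$ on $F$, these three groups of coordinates contain at most one, two and one zeros, respectively.
\end{proof}

Let $z_0$ be the point obtained by setting $p=q=m_1=m_2=0$ in~\eqref{eq:F}. All its coordinates are positive, it is fixed by $\sigma$, and it spans $\ker\pi\cap\ker\iota$.

\subsection{Coupling two cones}

For $\eps>0$, let $L_\eps$ be the space of pairs $(z^+,z^-)\in L\times L$ that satisfy
\begin{equation}
\label{eq:coupling}
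\pi(z^+)=\eps\,\iota(z^-),\qquad\qquad \pi(z^-)=\eps\,\iota(\sigma z^+).
\end{equation}
Observe that $\sigma$ appears in only one of the two equations. Our polytope is
\[
P_\eps=\bigl\{(z^+,z^-)\in L_\eps:\ z^+\ge0,\ z^-\ge0,\ s(z^+)+s(z^-)=100\bigr\}.
\]

\begin{lemma}
\label{lemma:isspindle}
For every sufficiently small $\eps>0$, $P_\eps$ is a $9$-dimensional spindle with $22$ facets and with apices $u=(0,z_0)$ and $v=(z_0,0)$. Its positive facets are given by the vanishing of the eleven coordinates of $z^+$, and its negative facets by the vanishing of those of $z^-$.
\end{lemma}

\begin{proof}
Since $\pi$ is surjective, the eight equations~\eqref{eq:coupling} are independent on $L\times L$ when $\eps=0$, and hence when $\eps$ is small. So $\dim L_\eps=10$. The set $P_\eps$ is bounded because $s$ is positive on $K\setminus\{0\}$. It contains $u$ and $v$, whose midpoint has $22$ positive coordinates, so it is a $9$-polytope.

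The projection $L_\eps\to L$ given by $(z^+,z^-)\mapsto z^+$ has kernel $\{0\}\times(\ker\pi\cap\ker\iota)$, the line spanned by $u$. Thus the face $\{z^+=0\}$ of $P_\eps$ is the vertex $u$, and the projection is surjective. Given a coordinate, take a point of $K$ at which only that coordinate vanishes, and lift it to $x\in L_\eps$. For small $\lambda>0$, a positive multiple of $u+\lambda x$ is a point of $P_\eps$ at which only that coordinate of $z^+$ vanishes. Hence the coordinates of $z^+$ define eleven different facets, which contain $u$ and do not contain $v$. The argument for $z^-$ is the same.
\end{proof}

By Lemmas~\ref{lemma:ladder} and~\ref{lemma:isspindle}, Theorem~\ref{thm:spindle} is a consequence of:

\begin{theorem}
\label{thm:noladder}
For every sufficiently small $\eps>0$, the spindle $P_\eps$ has no ladder.
\end{theorem}

\section{Proof of Theorem~\ref{thm:noladder}}
\label{sec:proof}

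From now on, a set of positive facets, or a set of negative facets, is identified with the corresponding subset of the eleven coordinates of $\real^{11}$.

\subsection{From the spindle to matched pairs}

As $\eps$ tends to zero the two halves of a ladder separate, and each of them is governed by a single one of the equations~\eqref{eq:coupling}.

\begin{definition}
A \emph{matched pair} is a pair $(z,\zeta)\in K\times F$ with $\pi(z)=\iota(\zeta)$. A pair $(I,J)$ of sets of coordinates is \emph{feasible} if there is a matched pair $(z,\zeta)$ such that the coordinates in $I$ vanish at $z$ and those in $J$ vanish at $\zeta$.
\end{definition}

If $(z,\zeta)$ is matched then so is $(\sigma z,\sigma\zeta)$. Hence $(I,J)$ is feasible if and only if $(\sigma I,\sigma J)$ is.

\begin{lemma}
\label{lemma:limit}
Let $I$ and $J$ be sets of coordinates. Suppose that, for a sequence of values of $\eps$ tending to zero, there is a point $(z^+,z^-)\in P_\eps$ such that $I$ vanishes at $z^+$ and $J$ vanishes at $z^-$.
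\begin{enumerate}
\item If $|I|\ge5$ then $(I,J)$ is feasible.
\item If $|J|\ge5$ then $(J,\sigma I)$ is feasible.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~1, let $(z_\eps,\zeta_\eps)$ be the positive multiple of $(z^+/\eps,\,z^-)$ of Euclidean norm one. Equations~\eqref{eq:coupling} become
\[
\pi(z_\eps)=\iota(\zeta_\eps),\qquad\qquad \pi(\zeta_\eps)=\eps^2\,\iota(\sigma z_\eps).
\]
Along a subsequence, $(z_\eps,\zeta_\eps)$ converges to a non-zero $(z,\zeta)\in K\times K$. It satisfies $\pi(z)=\iota(\zeta)$ and $\pi(\zeta)=0$, with $I$ vanishing at $z$ and $J$ vanishing at $\zeta$. If $\zeta=0$, then $z\ne0$ and $\pi(z)=0$. In that case $z$ is a positive multiple of a point of $F$ with five vanishing coordinates, which Lemma~\ref{lemma:F} forbids. So $\zeta\neq0$, and rescaling to $s(\zeta)=100$ gives the required matched pair.

For part~2, start with $(z^-/\eps,\,\sigma z^+)$. The equations are now $\pi(z_\eps)=\iota(\zeta_\eps)$ and $\pi(\sigma\zeta_\eps)=\eps^2\iota(z_\eps)$. Since $\ker\pi$ is invariant under $\sigma$, the same argument applies.
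\end{proof}

\subsection{Three steps force a facet}

In this subsection $(z,\zeta)$ is a matched pair. We write
\[
(p,q,m_1,m_2)=\pi(z)=\iota(\zeta),\qquad \tau=m_1+m_2.
\]
The coordinates of $\zeta$ are given by~\eqref{eq:F}, and their non-negativity implies
\begin{equation}
\label{eq:bounds}
|p|\le25,\qquad |q|\le25,\qquad -3\le\tau\le22.
\end{equation}
By~\eqref{eq:inverse}, the coordinates of $z$ satisfy
\begin{equation}
\label{eq:z}
b-a=10q-3p,\qquad c_1-c_2=p-3q,\qquad a+b-c_1-c_2=\tau.
\end{equation}
Finally, $m_2=k_1(z)-100y_1(z)-\delta s(z)$ and $k_1(z)\ge0$, so that
\begin{equation}
\label{eq:pin}
y_1(z)=0\quad\Longrightarrow\quad y_2(\zeta)\ge2-\delta s(z).
\end{equation}

\begin{lemma}
\label{lemma:pin}
Suppose that $y_1(z)=0$ and that at least one of $a,b,c_1,c_2$ vanishes at $z$. Then every coordinate that vanishes at $\zeta$ belongs to $\{e,f,g,h,y_1\}$.
\end{lemma}

\begin{proof}
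We first bound $s(z)$, using~\eqref{eq:bounds} and~\eqref{eq:z}. If $a$ or $b$ vanishes at $z$, then at that point
\[
a+b=|10q-3p|\le325,\qquad s=2(a+b)-\tau\le653.
\]
If $c_1$ or $c_2$ vanishes, then
\[
c_1+c_2=|p-3q|\le100,\qquad s=2(c_1+c_2)+\tau\le222.
\]
In both cases $\delta s(z)<1$. By~\eqref{eq:pin} we have $y_2(\zeta)>1$, and therefore $w(\zeta)=y_1(\zeta)+y_2(\zeta)-1>0$. The coordinates $a,b,k_1,k_2$ never vanish on $F$.
\end{proof}

The next lemma says which facet a path can enter in its first step.

\begin{lemma}
\label{lemma:first}
Suppose that $y_1(z)=0$ and that exactly one of $a,b,c_1,c_2$ is non-zero at $z$. Then the set of coordinates that vanish at $\zeta$ is contained in
\[
\begin{array}{ll}
\{y_1,f\}, & \text{if the non-zero one is } a,\\
\{y_1,e\}, & \text{if it is } b,\\
\{y_1\}, & \text{if it is } c_1 \text{ or } c_2.
\end{array}
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:pin} we only need to look at the values of $e,f,g,h$ at $\zeta$. Let $\lambda=s(z)>0$. The definition of $\pi$ gives:
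\[
\begin{array}{c|cccc}
\text{non-zero at } z & a & b & c_1 & c_2\\
\hline
(p,q,\tau)/\lambda & (-3,-1,1) & (3,1,1) & (10,3,-1) & (-10,-3,-1)
\end{array}
\]

In the first two cases $3\lambda=|p|\le25$, so $22-\tau-|q|=22-2\lambda>0$. Hence $g$ and $h$ are positive at $\zeta$. Also, $e(\zeta)>0$ in the first case because $p<0$, and $f(\zeta)>0$ in the second because $p>0$.

In the last two cases, \eqref{eq:F} and~\eqref{eq:pin} give
\[
4-\lambda=y_1(\zeta)+y_2(\zeta)\ge2-\delta\lambda,
\]
so that $\lambda\le2/(1-\delta)<2.1$. Then $|p|<21$ and $|q|<7<22-\tau$, and all of $e,f,g,h$ are positive at $\zeta$.
\end{proof}

\begin{lemma}
\label{lemma:third}
\begin{enumerate}
\item If $e,g,h$ vanish at $\zeta$, then $a,c_1,c_2$ are positive at $z$.
\item If $f,g,h$ vanish at $\zeta$, then $b,c_1,c_2$ are positive at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part~1, \eqref{eq:F} gives $(p,q,\tau)=(25,0,22)$. The solutions of~\eqref{eq:z} are then
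\[
a=b+75,\qquad c_1=b+39,\qquad c_2=b+14,
\]
and $b(z)\ge0$. In part~2 we have $(p,q,\tau)=(-25,0,22)$, which gives $b=a+75$, $c_1=a+14$ and $c_2=a+39$.
\end{proof}

Together, the three lemmas give the implication announced in the introduction.

\begin{proposition}
\label{prop:forcing}
Let $(I,J)$ and $(I',J')$ be feasible pairs with $I\supset I'$, $J\subset J'$ and
\[
|I|=8,\quad |J|=1,\qquad |I'|=6,\quad |J'|=3.
\]
For $i=1,2$, if $y_i\in I'$ then $y_i\in J'$.
\end{proposition}

\begin{proof}
Applying $\sigma$ to the four sets if needed, we take $i=1$. Suppose that $y_1\in I'$ and $y_1\notin J'$. Let $(z,\zeta)$ and $(z',\zeta')$ be matched pairs that show the feasibility of $(I,J)$ and $(I',J')$.

We have $z\neq0$: otherwise $\iota(\zeta)=0$ and $\zeta=z_0$, which has no vanishing coordinate. So the three coordinates outside $I$ are precisely those that are non-zero at $z$. They are one of the first seven, $y_2$, and one of $k_1,k_2$. In particular, Lemma~\ref{lemma:first} applies to $(z,\zeta)$. As $J\neq\{y_1\}$, there are only two possibilities:
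\[
J=\{e\}\ \text{ and }\ b\notin I,\qquad\text{or}\qquad J=\{f\}\ \text{ and }\ a\notin I.
\]

Consider the first one. Five coordinates lie outside $I'$, and three of them are $b$, $y_2$ and one of $k_1,k_2$. The other two cannot meet all three of the sets
\[
\{a\},\qquad\{e,f\},\qquad\{g,h,w\},
\]
so one of these sets is contained in $I'$. That is, one of $a,c_1,c_2$ vanishes at $z'$. Lemma~\ref{lemma:pin} now applies to $(z',\zeta')$ and, since $y_1\notin J'$, it gives $J'\subset\{e,f,g,h\}$. The set $J'$ contains $e$, and it cannot also contain $f$ because $e+f=25$ on $F$. Hence $J'=\{e,g,h\}$. But then $a,c_1,c_2$ are all positive at $z'$, by part~1 of Lemma~\ref{lemma:third}. This is a contradiction.

The second possibility is excluded in the same way: one of $b,c_1,c_2$ vanishes at $z'$, so $J'=\{f,g,h\}$, and this contradicts part~2 of Lemma~\ref{lemma:third}.
\end{proof}

\begin{remark}
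\rm
The functions $a,b,c_1,c_2$ of $z$ and the functions $e,f,g,h$ of $\zeta$ play the role of the eight facets of the Klee--Walkup polyhedron, and $y_1(\zeta)$ plays the role of its facet at infinity. The purpose of $k_1$ and $k_2$ is to make the choice of that facet depend on $z$, through~\eqref{eq:pin}: it is $y_1(\zeta)$ when $y_1(z)=0$, and $y_2(\zeta)$ when $y_2(z)=0$. The coordinate $w$ keeps these two facets of $F$ apart.
\end{remark}

\subsection{The two halves do not fit}

\begin{proof}[Proof of Theorem~\ref{thm:noladder}]
Suppose that $P_\eps$ has a ladder for arbitrarily small values of $\eps$. There are finitely many candidates, so the same sets
\[
I_1\supset\dots\supset I_8,\qquad J_1\subset\dots\subset J_8,\qquad |I_j|=9-j,\quad |J_j|=j,
\]
form a ladder for a sequence of values of $\eps$ tending to zero. By Lemma~\ref{lemma:limit}, the following five pairs are feasible:
\[
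(I_1,J_1),\quad (I_3,J_3),\qquad (J_5,\sigma I_5),\quad (J_6,\sigma I_6),\quad (J_8,\sigma I_8).
\]

The four coordinates in $\sigma I_5$ vanish at a point of $F$. By part~3 of Lemma~\ref{lemma:F}, the set $\sigma I_5$, and hence also $I_5$, contains exactly one of $y_1$ and $y_2$. Let $y_i$ be the one in $I_5$.

Since $y_i\in I_5\subset I_3$, Proposition~\ref{prop:forcing} applied to $(I_1,J_1)$ and $(I_3,J_3)$ gives
\[
y_i\in J_3\subset J_6.
\]
The pairs $(J_8,\sigma I_8)$ and $(J_6,\sigma I_6)$ also satisfy the hypotheses of the proposition. As $y_i\in J_6$, we get $y_i\in\sigma I_6$, that is,
\[
y_{3-i}\in I_6\subset I_5.
\]
So $I_5$ contains both $y_1$ and $y_2$, a contradiction.
\end{proof}

\section{Counterexamples in every larger dimension}
\label{sec:family}

We use two standard facts. First, dimension, number of facets and diameter are all additive under products of polytopes. Second, taking a wedge shows that $H(n,d)\le H(n+1,d+1)$; see~\cite{KW} or, in polar form, \cite[Lemma~2.4]{Santos}.

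\begin{proof}[Proof of Corollary~\ref{coro:family}]
Write $m=13j+r$ with $0\le r<13$. The product of $j$ copies of the polytope of Corollary~\ref{coro:main} and $r$ segments has dimension $m$, has $2m$ facets, and has diameter at least $14j+r=m+j$. Applying the wedge inequality $d-m$ times, we obtain
\[
H(d+m,d)\ge H(2m,m)\ge m+\lfloor m/13\rfloor.\qedhere
\]
\end{proof}

\end{document}
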